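\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\ddc}{dd^c}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\oep}{\omega_\varepsilon}
\newcommand{\ocan}{\omega_{\rm can}}
\newcommand{\pcan}{\varphi_{\rm can}}
\newcommand{\osrf}{\omega_{\rm SRF}}
\newcommand{\dcan}{d_{\rm can}}

\title[Convergence of cscK metrics near the canonical class]
{A short proof of the convergence of constant scalar curvature
K\"ahler metrics near the canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\omega)$ be a compact K\"ahler manifold with $K_X$ semi-ample.
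Fong--Liu proved that the cscK metrics in $2\pi c_1(K_X)+\ep[\omega]$
converge to the Song--Tian metric on the canonical model as
$\ep\downarrow0$, both uniformly away from the singular fibers and in the
Gromov--Hausdorff topology. We give a short proof of this theorem. It starts
from the volume estimates of Guo--Jian--Shi--Song and the heat kernel bound
of Guo--Phong--Song--Sturm, and otherwise uses only integration by parts and
the maximum principle. The main observation is that $|\Ric|^2$ is dominated,
up to a constant, by the Laplacian of a uniformly bounded function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$
whose canonical bundle is semi-ample. By a theorem of Jian--Shi--Song
\cite{JSS}, which relies on the work of Chen--Cheng, the class
$2\pi c_1(K_X)+\ep[\omega]$ has a unique constant scalar curvature K\"ahler
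(cscK) metric $\oep$ when $\ep>0$ is small. They conjectured that $\oep$
tends to the Song--Tian metric on the canonical model as $\ep\downarrow0$.

For $X$ of general type, W.~Liu \cite{Liu} proved local smooth convergence.
In general, Guo--Jian--Shi--Song \cite{GJSS} bounded the potentials, the
volume densities and the diameters. Fong--Liu \cite{FL} then proved local
uniform convergence and identified the Gromov--Hausdorff limit. Starting from
their result, Jian--Shi \cite{JS} have obtained local smooth convergence.
For the K\"ahler--Ricci flow, the corresponding local and global statements
are due to Tosatti--Weinkove--Yang \cite{TWY} and Lee--Tosatti--Zhang
\cite{LTZ}. The purpose of this paper is to give a simpler proof of the
theorem of Fong--Liu.

Let $f:X\to Y\subset\C P^N$ be the Iitaka fibration, defined by $|\ell K_X|$
for a sufficiently divisible $\ell$. Write $m=\dim Y$ and $d=n-m$. When
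$m>0$, let $D\subsetneq Y$ be the subvariety consisting of the singular
points of $Y$ and the critical values of $f$, and put
\[
 Y^\circ=Y\setminus D,\qquad X^\circ=f^{-1}(Y^\circ).
\]
Over $Y^\circ$ the map $f$ is a proper submersion, and its fibers $X_y$ are
connected Calabi--Yau manifolds. Song--Tian \cite{ST07,ST12} constructed a
K\"ahler metric $\ocan$ on $Y^\circ$ with
$\Ric(\ocan)=-\ocan+\omega_{\rm WP}$. We denote its distance function by
$\dcan$ and the metric completion by $(\overline{Y^\circ},\dcan)$. The
semi-Ricci-flat form $\osrf$ is recalled in Section~\ref{sec:basic}.

\begin{theorem}[{Fong--Liu \cite[Theorem 1.1]{FL}}]\label{thm:main}
Let $X$ and $\oep$ be as above, and let $\ep\downarrow0$. If $m=0$, then
$(X,\oep)$ converges to a point in the Gromov--Hausdorff topology. If $m>0$,
the following hold.
\begin{enumerate}
\item For every compact $K\subset Y^\circ$,
\[
 \sup_{f^{-1}(K)}
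 \bigl|\oep-(f^*\ocan+\ep\osrf)\bigr|_{f^*\ocan+\ep\omega}\longrightarrow0.
\]
\item $(X,d_{\oep})\to(\overline{Y^\circ},\dcan)$ in the Gromov--Hausdorff
topology.
\end{enumerate}
\end{theorem}

If $m=0$, then $c_1(X)=0$, so $\oep$ is $\ep$ times the Ricci-flat metric in
$[\omega]$ and its diameter is $O(\sqrt\ep)$. From now on $0<m\le n$.

\medskip
\textbf{Main ideas of the proof.}
Let $F$ be the logarithm of the normalized volume density of $\oep$, and let
$\chi$ be the pullback of the Fubini--Study form. As in \cite{FL}, we first
bound $\tr_{\oep}\chi$ and $|\nabla F|$. We keep the Hessian term in this
computation and obtain a function $Q$ with
\begin{equation}\label{eq:intro}
 0\le Q\le C,\qquad \Delta_{\oep}Q\ge|\Ric(\oep)|^2-C.
\end{equation}
A small multiple of $Q$ absorbs the Ricci term in any Bochner formula, at an
arbitrarily small cost in $L^\infty$. We can therefore argue almost as if the
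Ricci curvature were bounded. Three further steps complete the proof.

First, we identify the limit in measure of the volume density and of the base
part of the metric. For this we apply $\log s\le s-1$ once along the fibers
and once along the base. This replaces the analysis in \cite{FL} of the
Mabuchi energy, the variational theory of Monge--Amp\`ere measures on $Y$, and
the comparison with the K\"ahler--Ricci flow. A mean value inequality and
\eqref{eq:intro} then give the pointwise bound $f^*\ocan\le(1+o(1))\oep$.

Second, a single application of the maximum principle gives part (1). This
replaces the blow-up argument of \cite{FL}, which uses the $W^{2,p}$ estimate
of Cheng--Xu and the local estimates of Chen--Cheng.

Third, \eqref{eq:intro} yields an almost sharp gradient estimate for the heat
flow of $\oep$. We apply it to a cut-off distance function of $\ocan$ and get
the lower bound for $d_{\oep}$ needed in part (2). No analysis on the singular
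space $Y$ is required. In particular we do not use Sz\'ekelyhidi's theorem
\cite{Sz} that $\overline{Y^\circ}$ is an RCD space homeomorphic to $Y$. The
compactness of $\overline{Y^\circ}$ comes out of the proof.

\medskip
\textbf{Relation to earlier arguments.}
We quote no result of \cite{FL}, but we use several of its ideas. The bounds
for $\tr_{\oep}\chi$ and $|\nabla F|$ are due to Fong--Liu, who adapted the
method of Chen--Cheng \cite{CC}. Section~\ref{sec:apriori} shortens that
proof, and $Q$ is modeled on the test function of \cite[Section 4]{CC}. Also
from \cite{FL} are the sharp Schwarz estimate as an intermediate goal, its use
to control the fiber potentials, and the plan of bounding distances by lifting
Lipschitz functions. The mean value inequality is used in the same way in
\cite[Section 2]{JS}. Barriers made from fiberwise normalized potentials come
from \cite{ST07,To,TWY}, and the metric reduction in Section~\ref{sec:gh}
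follows \cite{LTZ}. Inequality \eqref{eq:intro} is a Kato-type bound on the
Ricci curvature, and absorbing such curvature with a gauge function is a known
technique \cite{ZZ,Car,CMT}.

\section{Basic facts and notation}\label{sec:basic}

We write $\ddc=\sqrt{-1}\partial\bar\partial$. Unless indicated otherwise,
$\tr$, $\Delta=\tr\ddc$, $\Ric$, norms and balls refer to $\oep$, and
$\langle\nabla a,\nabla b\rangle=\operatorname{Re}g^{i\bar j}a_ib_{\bar j}$.
Lengths are normalized so that $\sup|\nabla u|$ is the Lipschitz constant of
$u$. Any other convention multiplies all distances by the same factor. The
letters $K,K'$ denote compact subsets of $Y^\circ$, and $X_K=f^{-1}(K)$.
Constants are independent of $\ep$. The symbol $o(1)$ denotes a number tending
to zero as $\ep\to0$ with all other parameters fixed.

Put $\chi_Y=\ell^{-1}\omega_{FS}|_Y$ and $\chi=f^*\chi_Y\in2\pi c_1(K_X)$. Let
$\Omega$ be the volume form with $\Ric(\Omega)=-\chi$ and $\int_X\Omega=1$. Set
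\[
 V_\ep=\int_X\oep^n,\qquad d\mu=\frac{\oep^n}{V_\ep}=e^F\Omega,\qquad
 v=\tr\chi .
\]
The norms $\|\cdot\|_p$ on $X$ are those of $L^p(\mu)$. If $-c_\ep$ is the
scalar curvature of $\oep$, then
\begin{equation}\label{eq:csck}
 \Ric=-\chi-\ddc F,\qquad \Delta F=c_\ep-v .
\end{equation}
Let $V_Y=\int_Y\chi_Y^m$ and $V_F=\int_{X_y}\omega^d$, with $V_F=1$ if $d=0$.
Expanding powers of $\chi+\ep\omega$ and using $\chi^{m+1}=0$, we find
\begin{equation}\label{eq:cohom}
 \begin{gathered}
 a_\ep:=\binom nm\frac{\ep^dV_FV_Y}{V_\ep}\to1,\qquad
 \int_Xv\,d\mu=c_\ep\to m,\\
 \int_X\ep\tr\omega\,d\mu=n-c_\ep\to d .
 \end{gathered}
\end{equation}

The form $\osrf=\omega+\ddc\rho$ on $X^\circ$ restricts to the Ricci-flat
K\"ahler metric on each fiber. Here $\rho$ is smooth and
$\int_{X_y}\rho\,\omega^d=0$, so that $\rho=0$ when $d=0$. By \cite{ST12},
$\ocan=\chi_Y+\ddc\pcan$, where $\pcan$ is bounded and smooth on $Y^\circ$.
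Moreover, with $\theta=f^*\ocan$,
\begin{equation}\label{eq:nu}
 d\nu:=e^{f^*\pcan}\Omega=\frac{\theta^m\wedge\osrf^d}{V_FV_Y}
\end{equation}
is a probability measure on $X^\circ$.

The following two theorems are the only uniform estimates that we quote.

\begin{theorem}[{Guo--Jian--Shi--Song \cite[Theorems 1.1 and 2.1]{GJSS}}]
\label{thm:gjss}
There are $C,\gamma>0$ such that, for all small $\ep$, we have $|F|\le C$ and
$\mu(B(x,s))\ge C^{-1}s^\gamma$ for $x\in X$ and $0<s<1$.
\end{theorem}

\begin{theorem}[{Guo--Phong--Song--Sturm \cite[Theorem 2.2]{GPSS}}]
\label{thm:gpss}
Let $\omega'$ be a K\"ahler form on $X$ with total volume $V'$. Suppose that
$[\omega']\cdot[\omega]^{n-1}\le C_0$ and
$C_0^{-1}\omega^n\le\omega'^n/V'\le C_0\omega^n$. Then the heat kernel of
$\omega'$, taken with respect to the measure $\omega'^n/V'$, is at most
$Ct^{-\gamma}$ for $0<t\le1$. The constants $C,\gamma$ depend only on
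$(X,\omega)$ and $C_0$.
\end{theorem}

By Theorem~\ref{thm:gjss}, we have $C^{-1}\nu\le\mu\le C\nu$, and
Theorem~\ref{thm:gpss} applies uniformly to $\oep$. Fix one exponent
$\gamma\ge1$ for both theorems. The heat semigroup $P_t=e^{t\Delta}$ satisfies
\begin{equation}\label{eq:ultra}
 \|P_tu\|_\infty\le(Ct^{-\gamma})^{1/p}\|u\|_p\qquad(0<t\le1,\ p\ge1).
\end{equation}
Suppose that $u$ is Lipschitz and $\Delta u\ge-a$ weakly, with $a\ge0$
bounded. Then $u\le P_tu+\int_0^tP_sa\,ds$, and \eqref{eq:ultra} gives the
mean value inequality
\begin{equation}\label{eq:mv}
 \sup_Xu\le Ct^{-\gamma}\|u\|_1+C\sqrt t\,\|a\|_{2\gamma}\qquad(0<t\le1).
\end{equation}

We use two classical formulas. For a real function $u$, the Bochner formula in
a unitary frame, with all indices summed, is
\begin{equation}\label{eq:bochner}
 \Delta|\nabla u|^2=|u_{ij}|^2+|u_{i\bar j}|^2
 +2\langle\nabla\Delta u,\nabla u\rangle+R_{i\bar j}u_ju_{\bar i}.
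\end{equation}
Next let $\Psi$ be a holomorphic map to a K\"ahler manifold $(Z,\omega_Z)$
whose bisectional curvature along the image is at most $\kappa\ge0$. For
$e=\tr\Psi^*\omega_Z$, the Chern--Lu inequality states that
\begin{equation}\label{eq:CL}
 \Delta e\ge|\nabla d\Psi|^2+\langle\Ric,\Psi^*\omega_Z\rangle-\kappa e^2,
 \qquad|\nabla e|^2\le e|\nabla d\Psi|^2 .
\end{equation}
In particular $\Delta\log e\ge-|\Ric|-\kappa e$ wherever $e>0$.

We end this section with two elementary constructions.

\begin{lemma}\label{lem:aux}\leavevmode
\begin{enumerate}
\item There are Lipschitz functions $0\le\xi_1\le\xi_2\le\dots\le1$,
independent of $\ep$ and compactly supported in $X^\circ$, such that
$\int_X|\nabla\xi_j|^2d\mu\le C/j$. On any given $X_K$ we have $\xi_j=1$ for
large $j$.
\item For every $K$ there are $A>0$ and a K\"ahler form
$\sigma\in[\omega+A\chi]$ on $X$, independent of $\ep$, with
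$\sigma=\osrf+A\chi$ near $X_K$. It satisfies
$\int_X\ep\tr\sigma\,d\mu\to d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose homogeneous polynomials $s_i$ of the same degree whose common zero
set in $Y$ is $D$. Scale them so that $\tau=f^*\log\sum|s_i|^2_{FS}\le0$. Then
$\tau\to-\infty$ at $f^{-1}(D)$, and $\Delta\tau\ge-Cv$ on $X^\circ$. Put
$\zeta=(2+\tau/j)_+$ and $\xi_j=\min\{1,\zeta\}$. By \eqref{eq:cohom},
\[
 \int_X|\nabla\xi_j|^2d\mu\le\int_X|\nabla\zeta|^2d\mu
 =-\frac1j\int_X\zeta\,\Delta\tau\,d\mu\le\frac Cj .
\]

(2) Take $\eta\in C_c^\infty(Y^\circ)$ with $0\le\eta\le1$ and $\eta=1$ near
$K$. The form $\omega+\ddc(\rho f^*\eta)$ equals $\omega$ outside the preimage
of $\operatorname{supp}\eta$. On each smooth fiber it restricts to
$(1-\eta)\omega+\eta\osrf>0$. Over $\operatorname{supp}\eta$, the kernel of
$\chi\ge0$ is exactly the vertical tangent space. Hence
$\sigma=\omega+\ddc(\rho f^*\eta)+A\chi$ is positive for large $A$. The last
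assertion follows from \eqref{eq:cohom}.
\end{proof}

\section{Uniform estimates for the base direction and the Ricci curvature}
\label{sec:apriori}

Apply \eqref{eq:CL} to $f:X\to\C P^N$. By \eqref{eq:csck} and $|\chi|\le v$,
there is a fixed $\kappa>0$ such that
\begin{equation}\label{eq:v}
 \Delta v\ge|\nabla df|^2-\kappa v^2-\langle\chi,\ddc F\rangle,\qquad
 |\nabla v|^2\le v|\nabla df|^2 .
\end{equation}

\begin{lemma}\label{lem:Lp}
For every finite $p\ge1$, we have $\|v\|_p\le C_p$.
\end{lemma}

\begin{proof}
Let $B=(1+v)\oep-\chi$, so that $0\le B\le(1+v)\oep$. Since $\chi$ is closed,
$\sum_i\nabla_i\chi_{j\bar i}=v_j$, and so $B$ is divergence free. Put
$\alpha=p+\kappa$ and $z=\log(1+v)-\alpha F$. From \eqref{eq:v},
\[
 \Delta\log(1+v)\ge-\kappa v-\frac{\langle\chi,\ddc F\rangle}{1+v}
 =-\kappa v-\Delta F+\frac{\langle B,\ddc F\rangle}{1+v}.
\]
Thus \eqref{eq:csck} gives
\begin{equation}\label{eq:z}
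 \Delta z\ge(p+1)v-(\alpha+1)c_\ep+\frac{\langle B,\ddc F\rangle}{1+v}.
\end{equation}
We test this with $e^{pz}$. Note that $e^{pz}/(1+v)=e^{(p-1)z-\alpha F}$.
Integrating by parts and completing the square, we get
\begin{align*}
 \int_Xe^{pz}\frac{\langle B,\ddc F\rangle}{1+v}\,d\mu
 &=\int_X\frac{e^{pz}}{1+v}
 \bigl(\alpha B(\nabla F,\nabla F)-(p-1)B(\nabla z,\nabla F)\bigr)d\mu\\
 &\ge-\frac{(p-1)^2}{4\alpha}\int_Xe^{pz}|\nabla z|^2d\mu\\
 &\ge-p\int_Xe^{pz}|\nabla z|^2d\mu=\int_Xe^{pz}\Delta z\,d\mu .
\end{align*}
Hence $(p+1)\int ve^{pz}d\mu\le(\alpha+1)c_\ep\int e^{pz}d\mu$. As $F$ is
bounded, this gives $\int(1+v)^{p+1}d\mu\le C_p\int(1+v)^pd\mu$. H\"older's
inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:gauge}
We have $v+|\nabla F|^2\le C$ on $X$. Moreover, for each $\delta\in(0,1]$ there
is a smooth function $q=q_{\ep,\delta}$ on $X$ with
\begin{equation}\label{eq:gauge}
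 0\le q\le\delta,\qquad\Delta q\ge|\Ric|-C/\delta .
\end{equation}
\end{proposition}

\begin{proof}
Let $w=|\nabla F|^2$. Then
\[
 e^{-F/2}\Delta(e^{F/2}w)
 =\Delta w+\langle\nabla F,\nabla w\rangle+\tfrac14w^2+\tfrac12w\Delta F,
\]
and $\langle\nabla F,\nabla w\rangle
=\operatorname{Re}(F_{ij}F_{\bar i}F_{\bar j})+F_{i\bar j}F_jF_{\bar i}$.
The last term cancels the contribution of $-\ddc F$ to the Ricci term in
\eqref{eq:bochner}. Therefore
\begin{align*}
 e^{-F/2}\Delta(e^{F/2}w)
 &=|F_{ij}+\tfrac12F_iF_j|^2+|\ddc F|^2-2\langle\nabla v,\nabla F\rangle\\
 &\qquad-\chi_{i\bar j}F_jF_{\bar i}+\tfrac12(c_\ep-v)w\\
 &\ge|\ddc F|^2-|\nabla df|^2-\tfrac52vw ,
\end{align*}
where we used $2|\nabla v||\nabla F|\le|\nabla df|^2+vw$. Fix a constant
$M\ge\sup e^{F/2}$ and put $Q_0=e^{F/2}w+Mv$. Adding \eqref{eq:v}, we get
\[
 \Delta Q_0\ge e^{F/2}|\ddc F|^2-Mv|\ddc F|-CvQ_0
 \ge\tfrac12e^{F/2}|\ddc F|^2-CvQ_0 .
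\]
Since $|\Ric|^2\le2|\ddc F|^2+2v^2$, a fixed multiple $Q$ of $Q_0$ satisfies
\begin{equation}\label{eq:Q}
 \Delta Q\ge|\Ric|^2-CvQ .
\end{equation}
We have $\int w\,d\mu=\int F(v-c_\ep)\,d\mu\le C$, so $\|Q\|_1\le C$. Now
\eqref{eq:mv} with $t=1$ and Lemma~\ref{lem:Lp} give
\[
 \sup Q\le C+C\|v\|_{4\gamma}\|Q\|_{4\gamma}
 \le C+C(\sup Q)^{1-1/(4\gamma)} .
\]
So $Q\le C_1$ for a uniform $C_1$. This bounds $v$ and $w$, and \eqref{eq:Q}
becomes \eqref{eq:intro}. Finally, $q=\delta Q/C_1$ satisfies
\eqref{eq:gauge}, because $\delta|\Ric|^2/C_1\ge|\Ric|-C_1/(4\delta)$.
\end{proof}

The bound on $v$ has two consequences that we use freely. First,
$\theta\le C_K\oep$ on $X_K$. Second, if $b$ is a fixed smooth function near
$K$, then $|\nabla f^*b|$ and $|\Delta f^*b|$ are uniformly bounded on $X_K$.

\section{Convergence in measure of the volume density}\label{sec:measure}

On $X^\circ$, let $\lambda_1,\dots,\lambda_m$ be the nonzero eigenvalues of
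$\theta$ with respect to $\oep$, and define
\[
 G=F-f^*\pcan,\qquad h=\frac{(\oep|_{X_y})^d}{(\ep\osrf|_{X_y})^d},
\]
with $h=1$ if $d=0$. Then $G$ is uniformly bounded, $d\mu=e^Gd\nu$, and
$\Delta G=c_\ep-\tr\theta$. By \eqref{eq:nu},
\begin{equation}\label{eq:det}
 \lambda_1\cdots\lambda_m=\binom nm\frac{\theta^m\wedge\oep^d}{\oep^n}
 =a_\ep he^{-G}.
\end{equation}
In particular $h\le C_K$ on $X_K$. On each fiber, $h$ has average $1$ with
respect to $\osrf^d$. Hence, for every bounded function $b$ on $K$,
\begin{equation}\label{eq:avg}
 \int_{X_K}(h-1)f^*b\,d\nu=0 .
\end{equation}
Let $\Phi(s)=s-1-\log s$ for $s>0$. This function is nonnegative, and
$\Phi(s)\to0$ only if $s\to1$. We treat the fibers first and then the base.

\begin{lemma}\label{lem:fiber}
For every $K$, we have $\int_{X_K}\log h\,d\nu\to0$.
\end{lemma}

\begin{proof}
We may assume $d>0$. Take $\sigma$ from Lemma~\ref{lem:aux}, and let $\bar F$
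be the fiberwise average of $F$ with respect to $\sigma^d$. By
Proposition~\ref{prop:gauge},
$\sqrt{-1}\partial F\wedge\bar\partial F\le C\oep$. For $y\in K$, the
Poincar\'e inequality on $(X_y,\sigma)$ therefore gives
\[
 \int_{X_y}|F-\bar F|^2\sigma^d
 \le C_K\int_{X_y}\oep\wedge\sigma^{d-1}=C_KV_F\,\ep .
\]
Using \eqref{eq:avg} with $b=e^{\bar F-\pcan}$ and the bound $h\le C_K$, we
deduce that $\int_{X_K}(h-1)\,d\mu\to0$.

On a fiber over $K$, the $d$ eigenvalues of $\ep\sigma|_{X_y}$ with respect to
$\oep|_{X_y}$ have product $1/h$. Their sum is at most $\ep\tr\sigma$. So
$\ep\tr\sigma\ge d-\log h$ on $X_K$. Since $\sigma$ is positive on all of $X$,
\[
 \int_{X_K}\Phi(h)\,d\mu
 \le o(1)+\int_{X_K}(\ep\tr\sigma-d)\,d\mu
 \le o(1)+d\cdot\mu(X\setminus X_K).
\]
The left side increases with $K$, and
$\mu(X\setminus X_K)\le C\nu(X\setminus X_K)\to0$ as $K$ exhausts $Y^\circ$.
Hence $\int_{X_K}\Phi(h)\,d\mu\to0$ for every $K$. The same holds with $\nu$ in
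place of $\mu$, and \eqref{eq:avg} with $b=1$ gives the lemma.
\end{proof}

\begin{proposition}\label{prop:measure}
On every $X_K$, we have $G\to0$ and $\lambda_i\to1$ in $\nu$-measure.
\end{proposition}

\begin{proof}
Test the equation for $G$ with $\xi_j^2e^{-G}$:
\begin{align*}
 \int\xi_j^2(c_\ep-\tr\theta)\,d\nu
 &=\int\bigl(\xi_j^2|\nabla G|^2
   -2\xi_j\langle\nabla\xi_j,\nabla G\rangle\bigr)d\nu\\
 &\ge-\int|\nabla\xi_j|^2d\nu\ge-\frac Cj .
\end{align*}
Letting $j\to\infty$ gives $\int_{X^\circ}\tr\theta\,d\nu\le c_\ep$. By
\eqref{eq:det},
\[
 \Phi(e^G)+\sum_i\Phi(\lambda_i)=\tr\theta+e^G-(m+1)-\log(a_\ep h).
\]
Integrate over $X_K$, using $\int e^Gd\nu=1$, \eqref{eq:cohom} and
Lemma~\ref{lem:fiber}. We obtain
\[
 \int_{X_K}\Bigl(\Phi(e^G)+\sum_i\Phi(\lambda_i)\Bigr)d\nu
 \le o(1)+(m+1)\,\nu(X\setminus X_K).
\]
Enlarging $K$ as before, we see that the left side tends to zero.
\end{proof}

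\section{The sharp Schwarz estimate}\label{sec:schwarz}

The next lemma turns convergence in measure into a pointwise upper bound.

\begin{lemma}\label{lem:upgrade}
Let $U'\Subset U\Subset Y^\circ$ be open sets. Let $u_\ep$ be smooth functions
on $f^{-1}(U)$ such that
\[
 u_\ep\le C_0,\qquad\Delta u_\ep\ge-C_0(1+|\Ric|),\qquad
 (u_\ep)_+\to0\ \text{in $\nu$-measure}.
\]
Then $u_\ep\le o(1)$ on $f^{-1}(U')$.
\end{lemma}

\begin{proof}
Fix a smooth function $b\ge0$ on $Y^\circ$ with $b=0$ on $U'$ and $b>C_0$ near
$\partial U$. For $q$ as in \eqref{eq:gauge}, put
\[
 w=\bigl(u_\ep+C_0(q-\delta)-f^*b\bigr)_+ .
\]
This function has compact support in $f^{-1}(U)$. Its extension by zero is
Lipschitz and satisfies $\Delta w\ge-C_\delta$ weakly on $X$. Also
$\|w\|_1\to0$, because $w\le(u_\ep)_+\le C_0$. By \eqref{eq:mv},
$\limsup_{\ep\to0}\sup w\le C_\delta\sqrt t$ for every $t\in(0,1]$, so
$\sup w\to0$. On $f^{-1}(U')$ we have $u_\ep\le w+C_0\delta$, and $\delta$ is
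arbitrary.
\end{proof}

\begin{proposition}\label{prop:schwarz}
On every $X_K$,
\[
 G\le o(1),\qquad\theta\le(1+o(1))\,\oep,\qquad h\le1+o(1).
\]
\end{proposition}

\begin{proof}
It suffices to work over $U'\Subset U$, where $U$ is relatively compact in a
coordinate chart $(y^1,\dots,y^m)$ of $Y^\circ$. There
$\Delta G=c_\ep-\tr\theta\ge-C$. So the first estimate follows from
Proposition~\ref{prop:measure} and Lemma~\ref{lem:upgrade}.

For a unit vector $a\in\C^m$, put $\beta=\sum a_k\,dy^k$ and
\[
 u_{\ep,a}=|f^*\beta|^2-f^*|\beta|^2_{\ocan}
 \le\bigl(\max_i\lambda_i-1\bigr)f^*|\beta|^2_{\ocan}.
\]
This function is uniformly bounded, and its positive part tends to zero in
measure. Applying \eqref{eq:CL} to the map $\sum a_ky^k\circ f$ into $\C$ gives
$\Delta u_{\ep,a}\ge-C(1+|\Ric|)$. By Lemma~\ref{lem:upgrade},
$u_{\ep,a}\le o(1)$ over $U'$. Since $u_{\ep,a}$ is a Hermitian form in $a$
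with uniformly bounded coefficients, a finite net in the unit sphere shows
that this bound is uniform in $a$. Thus the norm of $f^*$ on covectors is at
most $1+o(1)$. Its square is $\max_i\lambda_i$, which proves the second
estimate. The third follows from the first two and \eqref{eq:det}.
\end{proof}

\section{Metric convergence away from the singular fibers}\label{sec:local}

We need a linear form of Yau's $C^0$ estimate \cite{Yau}, and we include the
usual proof.

\begin{lemma}\label{lem:yau}
Let $(Z,\sigma)$ be a connected compact K\"ahler manifold of dimension
$d\ge1$. Suppose that $r$ is smooth, $\sigma_r=\sigma+\ddc r>0$,
$\sigma_r^d=h\sigma^d$ and $\int_Zr\sigma^d=0$. Then
$\|r\|_{L^\infty}\le C\|h-1\|_{L^{2d}}$, where $C$ depends only on $d$, the
volume, and the Sobolev and Poincar\'e constants of $\sigma$.
\end{lemma}

\begin{proof}
In this proof all norms and integrals refer to $\sigma$. We have
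$(1-h)\sigma^d=-\ddc r\wedge\sum_{j=0}^{d-1}\sigma_r^j\wedge\sigma^{d-1-j}$.
So every increasing $C^1$ function $\phi$ satisfies
\[
 \int\phi'(r)|\nabla r|^2\le d\int\phi(r)(1-h).
\]
Let $k=\|h-1\|_{2d}$ and $s=2d/(2d-1)$. Fix $s'>s$ with $(d-1)s'<d$, so that
$W^{1,2}\subset L^{2s'}$. Taking $\phi(r)=r$ and using the Sobolev--Poincar\'e
inequality, we get $\|r\|_{2s}\le Ck$. In particular we may assume $k>0$.

Next let $u=|r|+k$ and $\phi(r)=\operatorname{sgn}(r)(u^{p-1}-k^{p-1})$, where
$p\ge2$. Since $|\phi(r)|\le u^p/k$, H\"older's inequality gives
$\int|\nabla u^{p/2}|^2\le Cp\|u\|_{ps}^p$. Hence
$\|u\|_{ps'}\le(Cp)^{1/p}\|u\|_{ps}$. Iterating from $p=2$ gives
$\|u\|_\infty\le C\|u\|_{2s}\le Ck$.
\end{proof}

Fix $K$ and choose $K'$ with $K\subset\operatorname{int}K'$. Let $\sigma$ and
$A$ be given by Lemma~\ref{lem:aux} for $K'$. Over $K'$ we compare $\oep$ with
the K\"ahler form
\[
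 \hat\omega=\theta+\ep\sigma=\theta+\ep\osrf+A\ep\chi .
\]

\begin{lemma}\label{lem:barrier}
There are smooth functions $r=r_\ep$ on $X^\circ$ such that, on $X_{K'}$,
\[
 |r|\le o(1),\qquad-\ep\Delta r\ge(1-o(1))\tr\hat\omega-n .
\]
\end{lemma}

\begin{proof}
Write $\oep=(1-A\ep)\chi+\ep\sigma+\ddc\psi$. Let $f_*$ denote integration
along the fibers over $Y^\circ$, and put
\[
 \bar\psi=V_F^{-1}f_*(\psi\sigma^d),\qquad
 r=\ep^{-1}(\psi-f^*\bar\psi),\qquad T=(1-A\ep)\chi_Y+\ddc\bar\psi .
\]
Then
\begin{equation}\label{eq:decomp}
 \oep=f^*T+\ep\sigma+\ep\,\ddc r,\qquad f_*(r\sigma^d)=0 .
\end{equation}
If $d=0$, then $r=0$. Otherwise $(\sigma+\ddc r)^d=h\sigma^d$ on each fiber
over $K'$. There $h$ has average $1$, and $0<h\le1+o(1)$ by
Proposition~\ref{prop:schwarz}. So $\|h-1\|_{L^{2d}(X_y)}\to0$ uniformly for
$y\in K'$. These fibers form a compact smooth family, and Lemma~\ref{lem:yau}
gives $|r|\le o(1)$.

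Now wedge \eqref{eq:decomp} with $\sigma^d$ and apply $f_*$. As $\sigma$ is
closed, $f_*(\ddc r\wedge\sigma^d)=\ddc f_*(r\sigma^d)=0$. Since $f_*$
preserves positivity, Proposition~\ref{prop:schwarz} yields
\[
 V_FT=f_*(\oep\wedge\sigma^d)-\ep f_*(\sigma^{d+1})
 \ge(1-o(1))V_F\,\ocan\qquad\text{on }K'.
\]
Taking the trace of \eqref{eq:decomp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
Let $S=\tr\hat\omega$. The form $\hat\omega$ is the pullback of the product
metric on $(Y^\circ,\ocan)\times(X,\ep\sigma)$ by $(f,\mathrm{id})$. Over $K'$,
that product has bisectional curvature at most $C_1/\ep$. So \eqref{eq:CL}
gives
\[
 \Delta\log S\ge-|\Ric|-C_1S/\ep .
\]
Let $0\le\eta\le1$ be the pullback of a smooth function that equals $1$ on $K$
and has compact support in $\operatorname{int}K'$. Then
$\Delta\log\eta^2\ge-C/\eta^2$. Fix $\Lambda>C_1$ and $\delta\in(0,1]$, and
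consider
\[
 H=\log(\eta^2S)+q-\Lambda r\qquad\text{on }\{\eta>0\}.
\]
At a maximum point of $H$, \eqref{eq:gauge} and Lemma~\ref{lem:barrier} give
\[
 0\ge\ep\Delta H
 \ge(\Lambda-C_1-o(1))S-\Lambda n-\frac{C\ep}{\delta}-\frac{C\ep}{\eta^2}.
\]
Thus $\eta^2S\le\Lambda n/(\Lambda-C_1)+o(1)$ at that point. Since
$0\le q\le\delta$ and $|r|\le o(1)$, it follows that
\[
 \limsup_{\ep\to0}\,\sup_{X_K}S\le e^\delta\frac{\Lambda n}{\Lambda-C_1}.
\]
Letting $\Lambda\to\infty$ and $\delta\to0$, we get $S\le n+o(1)$ on $X_K$.

On the other hand, \eqref{eq:nu} and Proposition~\ref{prop:schwarz} give
\[
 \frac{\hat\omega^n}{\oep^n}
 \ge\binom nm\frac{\theta^m\wedge(\ep\sigma)^d}{\oep^n}
 =a_\ep e^{-G}\ge1-o(1).
\]
So the eigenvalues $\hat\lambda_1,\dots,\hat\lambda_n$ of $\hat\omega$ with
respect to $\oep$ satisfy
\[
 \sum_i\Phi(\hat\lambda_i)=S-n-\log(\hat\omega^n/\oep^n)\le o(1).
\]
They therefore tend to $1$ uniformly on $X_K$. Finally, $\hat\omega$ is
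uniformly equivalent to $\theta+\ep\omega$ on $X_K$, and the term $A\ep\chi$
has norm $O(\ep)$ in this metric. This proves (1).
\end{proof}

\section{Gromov--Hausdorff convergence}\label{sec:gh}

Write $d_\ep=d_{\oep}$. The upper bound for $d_\ep$ follows from the local
convergence.

\begin{lemma}\label{lem:upper}
For every $K$, we have $d_\ep(x,x')\le\dcan(f(x),f(x'))+o(1)$ uniformly for
$x,x'\in X_K$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Cover $K$ by finitely many $\ocan$-balls of radius at most
$\delta$ that are relatively compact in $Y^\circ$. Join each pair of centers by
a path whose length is within $\delta$ of their distance. Then there is a
compact $K'$ in which any two points of $K$ are joined by a path whose length
is within $5\delta$ of their distance.

Take such a path from $f(x)$ to $f(x')$. Lift it, starting at $x$, so that it
is $\omega$-orthogonal to the fibers. The lift has uniformly bounded
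$\omega$-length. By part (1), $\oep\le(1+o(1))\theta+C\ep\omega$ on $X_{K'}$.
So the lift has $\oep$-length at most $\dcan(f(x),f(x'))+5\delta+o(1)$. It ends
in the fiber of $x'$, which has $\oep$-diameter $O(\sqrt\ep)$.
\end{proof}

For the reverse inequality we must rule out shortcuts near the singular
fibers.

\begin{proposition}\label{prop:lower}
For every $K$, we have $\dcan(f(x),f(x'))\le d_\ep(x,x')+o(1)$ uniformly for
$x,x'\in X_K$.
\end{proposition}

We prove this in the next section, after deducing the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Fix $\delta\in(0,1)$. Since $\mu\le C\nu$, we can choose $K$, independent of
$\ep$, so that $\mu(X\setminus X_K)$ is smaller than the lower bound in
Theorem~\ref{thm:gjss} for the measure of a $\delta$-ball. Then $X_K$ is
$\delta$-dense in $(X,d_\ep)$ for all small $\ep$.

Given $y\in Y^\circ$, apply Proposition~\ref{prop:lower} to $K\cup\{y\}$ and
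let $\ep\to0$. This gives $\dcan(y,K)\le\delta$. So $K$ is $\delta$-dense in
$\overline{Y^\circ}$. As $\delta$ is arbitrary, $\overline{Y^\circ}$ is
compact.

By Lemma~\ref{lem:upper} and Proposition~\ref{prop:lower}, the surjection
$f:(X_K,d_\ep)\to(K,\dcan)$ has distortion $o(1)$. Hence
\[
 \limsup_{\ep\to0}d_{\rm GH}\bigl((X,d_\ep),(\overline{Y^\circ},\dcan)\bigr)
 \le2\delta .\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}

We first derive a gradient estimate for the heat flow from \eqref{eq:gauge}.

\begin{lemma}\label{lem:heat}
For every Lipschitz function $w$ on $X$ and $0<t\le1/4$,
\[
 |\nabla P_tw|^2\le(1+C\sqrt t)\,P_t\bigl(|\nabla w|^2\bigr).
\]
\end{lemma}

\begin{proof}
By approximation in $W^{1,2}$, we may assume that $w$ is smooth. Put
$u=P_sw$, $e=|\nabla u|^2$ and $E=|u_{ij}|^2+|u_{i\bar j}|^2$. By
\eqref{eq:bochner} and the Cauchy--Schwarz inequality,
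\[
 (\Delta-\partial_s)e\ge E-|\Ric|\,e,\qquad|\nabla e|^2\le2eE .
\]
Let $b=1-q$, with $q$ as in \eqref{eq:gauge} and $\delta=\sqrt t$. Then
$\frac12\le1-\delta\le b\le1$, and
\[
 \frac{2|\nabla e||\nabla b|}{b^2}\le\frac Eb+\frac{2e|\nabla b|^2}{b^3}.
\]
Consequently,
\begin{align*}
 (\Delta-\partial_s)\frac eb
 &=\frac{(\Delta-\partial_s)e}b-\frac{2\langle\nabla e,\nabla b\rangle}{b^2}
   +\frac{2e|\nabla b|^2}{b^3}+\frac{e\,\Delta q}{b^2}\\
 &\ge-\frac{|\Ric|\,e}b+\frac{(|\Ric|-C/\delta)\,e}{b^2}
 \ge-\frac{2C}\delta\cdot\frac eb .
\end{align*}
By the maximum principle, $e/b\le e^{2Ct/\delta}P_t(|\nabla w|^2/b)$ at time
$s=t$. The lemma follows, since
$(1-\sqrt t)^{-1}\exp(2C\sqrt t)\le1+C'\sqrt t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $L$ be the $\dcan$-diameter of $K$, and choose $K'$ with
$K\subset\operatorname{int}K'$. For small $\ep$ we have $\theta\le2\oep$ on
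$X_{K'}$. So there is $s_0\in(0,1)$, independent of $\ep$, such that
$B(z,s_0)\subset X_{K'}$ for all $z\in X_K$.

We fix a small $t>0$, then a large $j$, and then take $\ep$ small. None of
these choices depends on $x,x'\in X_K$. The constants $C$ below may depend on
$K$, but not on $t,j,\ep,x,x'$. Define
\[
 w_0=\min\{\dcan(f(x),\cdot\,),L\}\quad\text{on }Y^\circ,\qquad
 w=\xi_j\,f^*w_0\quad\text{on }X .
\]
By Proposition~\ref{prop:schwarz}, $|\nabla f^*w_0|\le1+o(1)$ almost everywhere
on the support of $\xi_j$. Hence, for small $\ep$,
\[
 |\nabla w|^2\le1+2\sqrt t+2t^{-1/2}L^2|\nabla\xi_j|^2 .
\]
Choose $j\ge t^{-\gamma-1}$ so large that $\xi_j=1$ on $X_{K'}$. By
\eqref{eq:ultra} and Lemma~\ref{lem:aux},
\[
 P_t\bigl(|\nabla w|^2\bigr)\le1+2\sqrt t+Ct^{-\gamma-1/2}/j\le1+C\sqrt t .
\]
Integrating gives $\|\nabla w\|_2\le C$, and Lemma~\ref{lem:heat} gives
\begin{equation}\label{eq:lip}
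 |\nabla P_tw|\le1+C\sqrt t\qquad\text{on all of }X .
\end{equation}

It remains to compare $P_tw$ with $w$ on $X_K$. By the spectral theorem,
$\|P_tw-w\|_2\le\sqrt t\,\|\nabla w\|_2\le C\sqrt t$. Let $z\in X_K$ and
$0<s\le s_0$. On $B(z,s)$ we have $w=f^*w_0$, so both $w$ and $P_tw$ have
gradient at most $C$ there. Averaging over this ball and using
Theorem~\ref{thm:gjss}, we get
\[
 |P_tw-w|(z)\le Cs+\mu(B(z,s))^{-1/2}\|P_tw-w\|_2
 \le Cs+Cs^{-\gamma/2}\sqrt t .
\]
Take $s=t^{1/(\gamma+2)}$, which is at most $s_0$ for small $t$. Together with
\eqref{eq:lip}, this yields
\[
 \dcan(f(x),f(x'))=w(x')-w(x)
 \le(1+C\sqrt t)\,d_\ep(x,x')+Ct^{1/(\gamma+2)} .
\]
There is nothing to prove when $d_\ep(x,x')\ge L$. Therefore
\[
 \limsup_{\ep\to0}\sup_{x,x'\in X_K}
 \bigl(\dcan(f(x),f(x'))-d_\ep(x,x')\bigr)\le Ct^{1/(\gamma+2)} .
\]
Letting $t\to0$ proves the proposition, and with it Theorem~\ref{thm:main}.
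\end{proof}

\end{document}
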